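\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title[Higher integrability of self-similar measures]
{A short proof of higher integrability for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kittle and Kogler showed that the density of an absolutely continuous
self-similar measure lies in $L^p$ for some $p>1$. We give a simpler proof, by
showing that the modulus of absolute continuity of a self-similar measure is
submultiplicative.
\end{abstract}

\maketitle

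\section{Introduction}

Absolute continuity of self-similar measures has often been proved together with
higher integrability of the density, for instance by Solomyak \cite{Sol95},
Shmerkin--Solomyak \cite{SS16} and Shmerkin \cite{Shm19} for typical members of
parametrized families. Kittle and Kogler \cite{KK26} recently discovered that the
first property always implies the second. The purpose of this note is to derive
their theorem from one elementary inequality.

Let $g_1,\ldots,g_k$ be similarities of $\R^d$ with ratios
$\rho_1,\ldots,\rho_k\in(0,1)$ and let $p_1,\ldots,p_k$ be positive numbers with
sum one. By Hutchinson \cite{Hut81}, exactly one Borel probability measure $\nu$
on $\R^d$ solves
\begin{equation}\label{eq:stationarity}
 \nu=\sum_{i=1}^k p_i(g_i)_*\nu,
\end{equation}
and the measures arising in this way are called self-similar. Nothing is assumed
about overlaps or rotations, and the ratios may be unequal.

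\begin{theorem}[{\cite[Theorem~1.1]{KK26}}]\label{thm:main}
Let $d\ge1$ and let $\nu$ be a self-similar measure on $\R^d$ that has a density
$f$ with respect to Lebesgue measure. Then there is $p>1$ such that
$f\in L^p(\R^d)$.
\end{theorem}

Denote by $\omega(t)$ the supremum of $\nu(E)$ over the sets $E$ of volume less
than $t$, so that absolute continuity means $\omega(t)\to0$ as $t\to0$. With a
suitable unit of volume, we show in Lemma~\ref{lem:sub} that
\[
 \omega(cst)\le\omega(s)\,\omega(t)\qquad\text{for all } s,t\in(0,1],
\]
where $c>0$ is explicit. One value $\omega(s)<1$ therefore forces $\omega$ to
decay like a power, and Theorem~\ref{thm:main} follows from Markov's inequality.

The only earlier proof we know of is the one in \cite[Section~2]{KK26}, which has
two parts. First, a random product of the $g_i$ is stopped when it reaches the
size of a given ball, and this shows that $f$ satisfies a weak $A_\infty$
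condition on all small balls. Second, a reverse H\"older criterion in the spirit
of Spadaro \cite{Spa12} (see also \cite{AHT17,KKM22}) converts this condition into
higher integrability. The criterion is proved using Lebesgue differentiation,
maximal balls for the averages of $f$, a Vitali selection, a comparison of two
level sets and an absorption argument.

We keep from \cite{KK26} the function $\omega$, the use of self-similarity at a
stopping time and the Vitali selection, but we stop at a different moment: when
the set $E$ first fills a prescribed proportion of the current cylinder, whatever
the size of that cylinder. The stopped cylinders may overlap heavily in $\R^d$.
As events, however, they are disjoint, so their probabilities add up to at most
the mass of their union. This bounds $\nu(E)$ globally in one line. Neither the
$A_\infty$ condition nor the reverse H\"older criterion is needed, and no average
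of $f$ over a ball is ever estimated.

The remaining ideas are classical. Our stopping rule is that of
Calder\'on--Zygmund \cite{CZ52}, run on the tree of words in place of the dyadic
cubes. Using such a rule to obtain a functional inequality for an extremal
quantity is the scheme of John--Nirenberg \cite{JN61}, and enlarging a set to the
balls in which it is dense is the ink-spots argument of Krylov--Safonov
\cite{KS80}, see \cite[Lemma~2.1]{IS16}. Submultiplicativity of a different
quantity, the moment sums of $\nu$ at a given scale, was used by Peres--Solomyak
\cite{PS00} to prove that $L^q$ dimensions exist.

The proof gives an explicit range of $p$, stated in \eqref{eq:exponent}. It can
start from any bound $\omega(s)\le\eta<1$, whereas \cite[Lemma~2.1]{KK26} asks for
$\eta<18^{-d}$. We record what this gives for the Bernoulli convolution
$\nu_\lambda$, the self-similar measure on $\R$ defined by the two maps
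$x\mapsto\lambda x\pm1$ with equal weights.

\begin{corollary}\label{cor:bernoulli}
Let $\lambda\in(1/2,1)$. Suppose that $\nu_\lambda$ has a density $f_\lambda$ and
that $\|f_\lambda-h\|_1\le1/4$ for some function $h$ with $\|h\|_\infty\le1/2$.
Then
\[
 f_\lambda\in L^{1+\delta}(\R)\quad\text{ with }\quad
 \delta=\frac1{5(1-\log(1-\lambda))}.
\]
\end{corollary}

This is \cite[Lemma~3.4]{KK26} with the permitted error raised from $1/882$ to
$1/4$ and with $\delta$ doubled. That lemma is the only place where the reverse
H\"older criterion enters the construction of Bernoulli convolutions with a
continuous density in \cite[Theorem~1.2]{KK26}, so the criterion can be dropped
there too. We do not revisit the entropy and separation estimates that make up
the rest of that construction.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\rho_*=\min_i\rho_i$ and fix a closed ball $B$ with $g_iB\subset B$ for all
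$i$. Any sufficiently large ball around the origin will do. In this section
$|\cdot|$ and $dx$ denote Lebesgue measure normalized so that $|B|=1$, which only
multiplies $f$ by a constant. All sets are Borel, and
\[
 \omega(t)=\sup\{\nu(E):|E|<t\}.
\]

We use the standard coding of $\nu$. For a word $w=i_1\cdots i_n$ put
$g_w=g_{i_1}\circ\cdots\circ g_{i_n}$ and $B_w=g_wB$, with $B_w=B$ for the empty
word. Draw an infinite sequence of independent letters with law $(p_i)$, and let
$[w]$ be the event that it begins with $w$. The balls of its prefixes are nested
and shrink to a random point $X\in B$. Given $[w]$, the remaining letters are again
independent with law $(p_i)$, so $X$ is the image under $g_w$ of a copy of $X$. For
words of length one this says that the law of $X$ solves \eqref{eq:stationarity}.
Hence $X$ has law $\nu$, and for every word $w$ and set $E$,
\begin{equation}\label{eq:zoom}
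 \Prob\bigl(X\in E\bigm|[w]\bigr)=\nu(B\cap g_w^{-1}E),
 \quad\text{ where }\quad
 |B\cap g_w^{-1}E|=\frac{|E\cap B_w|}{|B_w|}.
\end{equation}

\begin{lemma}[Submultiplicativity]\label{lem:sub}
Let $c=(\rho_*/3)^d$. Then $\omega(cst)\le\omega(s)\,\omega(t)$ for all
$s,t\in(0,1]$.
\end{lemma}

\begin{proof}
Put $\theta=\rho_*^ds$ and let $|E|<cst=3^{-d}\theta t$. We have to bound $\nu(E)$,
and after enlarging $E$ slightly we may assume that it is open. Call a word $w$
\emph{heavy} if $|E\cap B_w|\ge\theta|B_w|$. Let $W$ be the set of heavy words with
no heavy proper prefix and let $U=\bigcup_{w\in W}B_w$. It suffices to show that
\[
 \nu(E)\le\omega(s)\,\nu(U)\quad\text{ and }\quad|U|<t.
\]

The empty word is not heavy, as $|E|<\theta$. So we can delete the last letter of
any $w\in W$ to obtain a word $v$ that is not heavy, and
\[
 |E\cap B_w|\le|E\cap B_v|<\theta|B_v|\le s|B_w|.
\]
By \eqref{eq:zoom}, this gives $\Prob(X\in E\mid[w])\le\omega(s)$. The events $[w]$
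with $w\in W$ are disjoint, and each of them implies $X\in U$. They also cover the
event $X\in E$, because on this event the ball of every long enough prefix lies in
the open set $E$, which makes that prefix heavy. Therefore
\begin{equation}\label{eq:mass}
 \nu(E)=\sum_{w\in W}\Prob\bigl(X\in E\bigm|[w]\bigr)\,\Prob([w])
 \le\omega(s)\sum_{w\in W}\Prob([w])\le\omega(s)\,\nu(U).
\end{equation}

To bound $|U|$, list the balls $B_w$ with $w\in W$ in order of non-increasing
radius, which is possible since only finitely many exceed any given positive
radius. Keep a ball if it is disjoint from all balls kept before it. Every ball in
the list meets a kept ball that is at least as large, and so lies in the
concentric triple of that ball. As the kept balls are disjoint and come from heavy
words,
\[
 |U|\le3^d\sum_{w\text{ kept}}|B_w|
 \le\frac{3^d}{\theta}\sum_{w\text{ kept}}|E\cap B_w|
 \le\frac{3^d}{\theta}|E|<t.\qedhere
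\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By absolute continuity there are $s,\eta\in(0,1)$ with $\omega(s)\le\eta$. Put
$a=cs<1$. Lemma~\ref{lem:sub} gives $\omega(at)\le\eta\,\omega(t)$ for $t\in(0,1]$,
and so $\omega(a^n)\le\eta^n$ for all $n\ge0$. The set $E_n=\{f>a^{-n}\}$ satisfies
$|E_n|<a^n$ by Markov's inequality, whence $\nu(E_n)\le\eta^n$. Since $f\le1$
outside $E_0$ and $f\le a^{-(n+1)}$ on $E_n\setminus E_{n+1}$, we have for $p>1$
\[
 \int f^p\,dx=\int f^{p-1}\,d\nu\le1+\sum_{n=0}^\infty a^{-(n+1)(p-1)}\eta^n.
\]
This geometric series converges whenever
\begin{equation}\label{eq:exponent}
 1<p<1+\frac{\log\eta}{\log(cs)},
\end{equation}
and the range is nonempty because both logarithms are negative.
\end{proof}

\begin{remark}
The proof of \eqref{eq:mass} makes no use of the shape of the sets $B_w$. As a
result, Theorem~\ref{thm:main} also holds for self-affine measures given by
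contractions $g_i(x)=A_ix+b_i$ with invertible diagonal matrices $A_i$. Indeed,
take for $B$ a large axis-parallel cube centred at the origin and put
$\theta=s\min_i|\det A_i|$. Then \eqref{eq:mass} holds as before for open $E$ with
$|E|<\theta$. The maximal operator $M$ over axis-parallel boxes satisfies
$\|M\varphi\|_2^2\le C_d\|\varphi\|_2^2$ for some $C_d\ge1$ and all
$\varphi\in L^2(\R^d)$, by \cite{JMZ35}. Since $M1_E\ge\theta$ on $U$, we get
$|U|\le C_d\theta^{-2}|E|$. Thus $\omega(at)\le\omega(s)\,\omega(t)$ for
$t\in(0,1]$ with $a=\theta^2/C_d$, and the last proof applies with this value
of~$a$.
\end{remark}

\section{Bernoulli convolutions: Proof of Corollary~\ref{cor:bernoulli}}

We only need to find admissible values of $s$ and $\eta$ in \eqref{eq:exponent}.

\begin{proof}[Proof of Corollary~\ref{cor:bernoulli}]
Both maps $x\mapsto\lambda x\pm1$ send the interval
$B=[-(1-\lambda)^{-1},(1-\lambda)^{-1}]$ into itself, and $c=\lambda/3>1/6$. Let
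$s=(1-\lambda)/4$. A set $E$ with $|E|<s$ in the normalization of
Section~\ref{sec:proof} has ordinary Lebesgue measure less than $1/2$, so
\[
 \nu_\lambda(E)\le\|f_\lambda-h\|_1+\tfrac12\|h\|_\infty\le\tfrac12.
\]
We may therefore take $\eta=1/2$. As $cs>(1-\lambda)/24$, while $24<2^5$ and
$\log2>1/5$,
\[
 \frac{\log\eta}{\log(cs)}>\frac{\log2}{\log24-\log(1-\lambda)}
 >\frac1{5(1-\log(1-\lambda))}=\delta.
\]
Hence $p=1+\delta$ satisfies \eqref{eq:exponent}.
\end{proof}

\end{document}
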